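\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Li}{\mathcal L}
\newcommand{\T}{\mathcal T}

\title[Higher-order Benjamin-Ono equation]{A short proof of global well-posedness and of the Benjamin-Ono limit for a higher-order Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Molinet and Pilod proved that the equation
\[
\partial_tv-b\Hi\partial^2_xv-a\epsilon \partial_x^3v=cv\partial_xv-d\epsilon\partial_x(v\Hi\partial_xv+\Hi(v\partial_xv))
\]
is globally well-posed in $H^s(\R)$ for $s\ge1$, and that its solutions tend to those of the Benjamin-Ono equation as $\epsilon\to0$ when $3ac=4bd$. We give one short proof of both results. It rests on the unknown $e^{iF}P_+v$, where $F$ is a multiple of a primitive of $v$. The equation for this unknown is handled by local smoothing and a maximal function estimate, with no bilinear estimate in Bourgain spaces. The argument also gives uniqueness in the whole of $L^\infty(0,T;H^1(\R))$.
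\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the higher-order Benjamin-Ono equation
\begin{equation}\label{hoBO}
\partial_tv=\partial_xJ(v),\qquad
J(v)=b\Hi v_x+a\epsilon v_{xx}+\tfrac c2v^2-d\epsilon\big(v\Hi v_x+\Hi(vv_x)\big).
\end{equation}
Here $v(x,t)$ is real, $x,t\in\R$, the numbers $a,b,c,d,\epsilon$ are positive, and $\Hi$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. Craig, Guyenne and Kalisch \cite{CGK} obtained \eqref{hoBO} as a model for long internal waves over an infinitely deep layer. For $\epsilon=0$ it is the Benjamin-Ono equation. The $L^2$ gradient of the translation invariant functional
\[
H(v)=\int_\R\Big(a\epsilon v_x^2-bv\Hi v_x-\frac c3v^3+d\epsilon v^2\Hi v_x\Big)dx
\]
is $-2J(v)$, so smooth solutions conserve $H(v)$ and $\|v\|_{L^2}$.

The Benjamin-Ono equation was solved globally in $H^1(\R)$ by Tao \cite{Ta}, by means of a gauge transformation, and in $L^2(\R)$ by Ionescu and Kenig \cite{IK}. For \eqref{hoBO}, Pilod \cite{Pi} showed that the flow map is not $C^2$ in any $H^s(\R)$, which rules out a direct Picard iteration. Linares, Pilod and Ponce \cite{LPP} proved local well-posedness for $s\ge2$. Molinet and Pilod \cite{MP} then reached the energy space by combining Tao's gauge with Besov-type Bourgain spaces. Their method has recently been extended to a coupled system by Santana \cite{Sa}. A local theory based on modified energies is developed in \cite{GH}, and Wan \cite{Wa} treats the related integrable third-order equation in $L^2(\R)$ by normal forms.

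Our purpose is to give a simpler proof of the main theorem of \cite{MP}. We state it with a larger uniqueness class.

\begin{theorem}\label{theo1}
Let $\epsilon>0$ and $s\ge1$. For every real $v_0\in H^s(\R)$, equation \eqref{hoBO} has a solution $v\in C(\R;H^s)\cap C_b(\R;H^1)$ with $v(0)=v_0$, and the following holds for every $T>0$.
\begin{enumerate}
\item[(i)] It is the only solution in $L^\infty(0,T;H^1)$ with this initial value.
\item[(ii)] The map $S_\epsilon:v_0\mapsto v$ is continuous from $H^s$ to $C([0,T];H^s)$.
\item[(iii)] One has $v\in L^4_TW^{s,4}_x\cap L^2_xL^\infty_T\cap X^{s-2\theta,\theta}_T$ for all $0\le\theta\le1$, and
\[
w=\partial_xP_{+hi}\big(e^{iF[v]}\big)\in X^{s,\frac12,1}_T .
\]
\end{enumerate}
\end{theorem}

The spaces are defined in Section \ref{not} and the primitive $F[v]$ in Section \ref{gt}. In \cite{MP}, uniqueness is asserted among the solutions in $C([0,T];H^s)$ that satisfy (iii). Our $w$ is the function defined and estimated in Sections 3 and 4 of \cite{MP}; the sign in $e^{-iF[v]}$ in the statement of their theorem is a misprint.

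The same estimates give the second theorem of \cite{MP}. Let $S_0$ denote the Benjamin-Ono flow on $H^1(\R)$.

\begin{theorem}\label{theo2}
Suppose that $3ac=4bd$. For every real $v_0\in H^1(\R)$ and every $T>0$, $S_\epsilon v_0\to S_0v_0$ in $C([0,T];H^1)$ as $\epsilon\to0$.
\end{theorem}

The simplification comes from the choice of unknown. Tao's variable $w$ is a multiple of $P_{+hi}(e^{iF}v)$. Its equation contains $\partial_xP_{+hi}(wP_-v_x)$, a quadratic term with two derivatives, and this term is the reason for the resonance analysis in \cite{MP}. We project first and multiply afterwards:
\[
y=e^{iF}P_+v .
\]
This has three consequences. First, the gauge is inverted by the formula $v=2\operatorname{Re}(e^{-iF}y)$. Second, the positive frequency part of the equation for $y$ is bounded, at each fixed time, in terms of $v$, $yy_x$ and $\bar yy_x$. These products are estimated as Kenig, Ponce and Vega \cite{KPV2} did for KdV. Third, the negative frequency part of the equation loses one more derivative, but $P_-y$ is one derivative smoother than $v$. The loss and the gain cancel in the linear estimate of Lemma \ref{linear}.

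We therefore need no resonance identity, Strichartz estimate, $L^p$ Leibniz rule or reduction to small data. Bourgain spaces appear only when we check (iii), after the solution has been constructed. Theorem \ref{theo2} requires no further multilinear estimate.

Several ingredients are borrowed. The factor $e^{iF}$ is that of \cite{Ta,LPP,MP}. Frequency-localized gauges acting on positive frequency pieces of the solution appear in \cite{BP}, and are combined with a partial normal form in \cite{IT,Wa}. The closest of these to our argument is \cite{Wa}: the quadratic part of $P_+y$ is the positive frequency part of the formal normal form computed there. The form \eqref{equ} of the equation for $P_+v$ is familiar from the Lax pairs of the Benjamin-Ono hierarchy (see \cite{Ga}). As in \cite{MP}, we compare solutions whose data have the same low frequencies, and the approximation argument follows Bona and Smith \cite{BS} in the frequency envelope form of \cite{Ta}.

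Section 2 collects the notation and the linear estimates. Section 3 treats the gauge at fixed time, and Section 4 contains the space-time estimates. Theorems \ref{theo1} and \ref{theo2} are proved in Sections 5 and 6. The existence of smooth local solutions, which \cite{MP} takes from \cite{LPP}, is reproved in a short appendix. Thus Theorem \ref{theo1} relies on no earlier result about \eqref{hoBO}.

\section{Notations, function spaces and preliminary estimates}\label{not}

\subsection{Notation}
Put
\[
A=\frac{2d}{3a},\qquad \gamma=c-2bA,\qquad \sigma=\frac45 .
\]
The hypothesis of Theorem \ref{theo2} is $\gamma=0$. In Theorem \ref{theo1} we may take $\epsilon=1$ by renaming $a$ and $d$, which does not change $A$. We therefore assume throughout that
\begin{equation}\label{standing}
\text{either }\ \epsilon=1,\qquad\text{or }\ \gamma=0\ \text{ and }\ 0\le\epsilon\le1 .
\end{equation}
In both cases $\gamma=\gamma\epsilon$. Implicit constants may depend on $a,b,c,d$ and on the Sobolev exponents, but never on $\epsilon$. Any other dependence is shown by a subscript, as in $\lesssim_R$.

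We write $P_\pm$ for the projections onto $\pm\xi>0$, so that $\Hi=i-2iP_+=2iP_--i$. The letters $K,M,N$ range over $\{1,2,4,\dots\}$. Fix an even $\eta\in C_0^\infty([-2,2])$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. Let $P_{\le N}$ have symbol $\eta(\xi/N)$, and set $P_{>N}=1-P_{\le N}$, $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$, and $P_{+hi}=P_+P_{>1}$. We abbreviate $f_N=P_Nf$. Finally,
\[
\Li=\partial_t+ib\partial_x^2-a\epsilon\partial_x^3,\qquad \omega(\xi)=b\xi^2-a\epsilon\xi^3,
\]
and $U(t)$ is the multiplier $e^{it\omega(\xi)}$, which solves $\Li f=0$. On positive frequencies, $\Li$ is the linear part of \eqref{hoBO}.

A \emph{solution} on $[0,T]$ is a real $v\in L^\infty_TH^1$ that satisfies \eqref{hoBO} in the sense of distributions. Since $v_t\in L^\infty_TH^{-2}$, it is continuous with values in $H^r$ for $r<1$, and its $H^1$ bound holds at every time. It is \emph{smooth} if $v\in C([0,T];H^\infty)$.

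\subsection{Function spaces}
A subscript $T$ refers to the time interval $[0,T]$. To measure positive and negative frequencies separately, we set
\[
\|f\|_{H^{r,r'}}=\|P_+f\|_{H^r}+\|P_-f\|_{H^{r'}} .
\]
Let $\Lambda=\max(2,4b/a)$. Put $\lambda_N=\epsilon N$ if $\epsilon N\ge\Lambda$, and $\lambda_N=0$ otherwise. For $0<T\le1$ our working norm is
\begin{gather*}
\|f\|_{Y^r}^2=\sum_NN^{2r}\|f_N\|_{Y_N}^2,\\
\|f\|_{Y_N}=\|f\|_{L^\infty_TL^2_x}+\lambda_N\|f\|_{L^\infty_xL^2_T}+N^{-3/4}\|f\|_{L^2_xL^\infty_T}.
\end{gather*}
It controls the $L^\infty_TH^r$ norm and is invariant under complex conjugation.

The spaces in Theorem \ref{theo1}(iii) are as follows. Let $V(t)=e^{t(b\Hi\partial_x^2+a\epsilon\partial_x^3)}$, and let $Q_K$ be the analogue of $P_K$ in the variable $\tau-b|\xi|\xi+a\epsilon\xi^3$. Then
\[
\|f\|_{X^{s,\theta}}=\|V(-t)f\|_{H^\theta_tH^s_x},\qquad
\|f\|_{X^{s,\frac12,1}}^2=\sum_NN^{2s}\Big(\sum_KK^{\frac12}\|Q_Kf_N\|_{L^2_{x,t}}\Big)^2,
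\]
and $X^{s,\theta}_T$, $X_T^{s,\frac12,1}$ consist of the restrictions to $[0,T]$.

\subsection{Linear estimates}
The first lemma consists of the smoothing and maximal estimates of \cite{KPV1,KPV2}. We give the proof because we need uniformity in $\epsilon$.

\begin{lemma}\label{free}
If $T\le1$ and $\widehat\varphi$ is supported in the support of the symbol of $P_N$, then $\|U(t)\varphi\|_{Y_N}\lesssim\|\varphi\|_{L^2}$.
\end{lemma}

\begin{proof}
The group is unitary. If $\epsilon N\ge\Lambda$, then $|\omega'|\gtrsim\epsilon N^2\ge\lambda_N^2$ on the two intervals $N/2\le\pm\xi\le2N$. On each of them, the substitution $\tau=\omega(\xi)$ and Plancherel's theorem in $t$ give the $L^\infty_xL^2_T$ bound.

Let $\psi\in C_0^\infty$ equal $1$ for $\frac12\le|\xi|\le2$ and be supported in $\frac14\le|\xi|\le4$. For $N=1$ take instead $\psi=1$ on $[-2,2]$. By the $TT^*$ argument, the maximal estimate follows from
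\begin{equation}\label{kernel}
\int\sup_{|t|\le1}|k(x,t)|\,dx\lesssim N^{3/2},\qquad k(x,t)=\int e^{i(x\xi+t\omega(\xi))}|\psi(\xi/N)|^2d\xi .
\end{equation}
Put $\mu=N+\epsilon N^2$, so that $|\omega^{(j)}|\lesssim\mu N^{1-j}$ on the support. If $|x|\ge C\mu|t|$ with $C$ large, two integrations by parts give $|k|\lesssim N(1+N|x|)^{-2}$, which contributes $O(1)$.

Otherwise $|x|\lesssim\mu|t|\le\mu$. For $N=1$ the bound $|k|\lesssim1$ suffices. For $N\ge2$ we use van der Corput's lemma \cite[Chapter VIII]{St}: $|k|\lesssim(\inf|t\omega^{(j)}|)^{-1/j}$ for $j=2,3$, the infimum being taken over the support. If $\epsilon N\ge\Lambda$ or $\epsilon N\le b/(24a)$, then $|\omega''|\gtrsim\mu/N$. Hence $|k|\lesssim(N/|x|)^{1/2}$, which contributes $(N\mu)^{1/2}\lesssim N^{3/2}$. In the remaining case $|\omega'''|\sim1/N$ and $\mu\sim N$. Hence $|k|\lesssim(N^2/|x|)^{1/3}$, which contributes $N^{4/3}$. This proves \eqref{kernel}.
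\end{proof}

\begin{lemma}\label{linear}
For $T\le1$ and $r,s\in\R$,
\begin{equation}\label{lin}
\|f\|_{Y^{(s+r)/2}}^2\lesssim\|f(0)\|_{H^{(s+r)/2}}^2+\|f\|_{L^2_TH^{s,s+1}}\|\Li f\|_{L^2_TH^{r,r-1}} .
\end{equation}
\end{lemma}

\begin{proof}
Expand $U(-t)f_N(t)=\sum_{n\ge0}\cos(\pi nt/T)\varphi_n$ on $[0,T]$. The time derivative of this function is $U(-t)\Li f_N$, so Parseval's identity gives
\[
\sum_{n\ge1}\|\varphi_n\|_{L^2}^2\lesssim T^{-1}\|f_N\|_{L^2_{x,T}}^2,\qquad
\sum_{n\ge1}n^2\|\varphi_n\|_{L^2}^2\lesssim T\|\Li f_N\|_{L^2_{x,T}}^2 .
\]
Also $\varphi_0=f_N(0)-\sum_{n\ge1}\varphi_n$. Lemma \ref{free} and Carlson's inequality $(\sum_{n\ge1}a_n)^4\le\pi^2\sum_{n\ge1} a_n^2\sum_{n\ge1} n^2a_n^2$ now yield
\[
\|f_N\|_{Y_N}^2\lesssim\Big(\sum_{n\ge0}\|\varphi_n\|_{L^2}\Big)^2\lesssim\|f_N(0)\|_{L^2}^2+\|f_N\|_{L^2_{x,T}}\|\Li f_N\|_{L^2_{x,T}} .
\]
Apply this to $P_+f$ and to $P_-f$, multiply by $N^{s+r}$, and sum by Cauchy--Schwarz. The weight is split as $N^sN^r$ for $P_+f$ and as $N^{s+1}N^{r-1}$ for $P_-f$.
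\end{proof}

\subsection{Product estimates}

\begin{lemma}\label{products}
Let $f\in L^\infty$ with $f_x\in L^2$. Let $B(f,g)$ be one of $P_\pm(f\partial_xP_\mp g)$ and $\partial_xP_\pm(fP_\mp g)$. Then
\begin{align}
\|fg\|_{H^r}&\lesssim(\|f\|_{L^\infty}+\|f_x\|_{L^2})\|g\|_{H^r},&&0\le r\le1,\label{p1}\\
\|fg\|_{H^r}&\lesssim\|f\|_{L^\infty}\|g\|_{H^r}+\|f_x\|_{H^{r-1}}\|g\|_{L^\infty},&&r\ge0,\label{p2}\\
\|B(f,g)\|_{H^r}&\lesssim\|f_x\|_{H^r}\|g\|_{H^\sigma},&&r\ge0,\label{p3}\\
\|B(f,g)\|_{H^r}&\lesssim\|f_x\|_{H^1}\|g\|_{H^r},&&0\le r\le1.\label{p4}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{p1} is clear for $r=0,1$ and follows by interpolation in between. For \eqref{p2}, write $f=P_1f+P_{>1}f$. Every derivative of $P_1f$ is $O(\|f\|_{L^\infty})$. To $P_{>1}f$ we apply the classical bound $\|fg\|_{H^r}\lesssim\|f\|_{L^\infty}\|g\|_{H^r}+\|f\|_{H^r}\|g\|_{L^\infty}$.

In $B(f,g)$, the output frequency $\xi$ and the frequency $\xi_2$ of $g$ have opposite signs. The frequency of $f$ thus has modulus $|\xi|+|\xi_2|$, and
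\[
\langle\xi\rangle^r\big|\widehat{B(f,g)}\big|\lesssim\big(\langle\cdot\rangle^r|\widehat{f_x}|\big)*|\widehat g| .
\]
Young's inequality gives \eqref{p3}, and also \eqref{p4} for $r=0,1$. Interpolation completes the proof.
\end{proof}

\section{The gauge transformation}\label{gt}

Let $v$ be a solution and let $F_0$ be a real primitive of $Av(0)$. We call
\[
F(t)=F_0+A\int_0^tJ(v(t'))\,dt'
\]
a \emph{potential} of $v$. It satisfies $F_x=Av$ and $F_t=AJ(v)$. In particular the integral, which is continuous in $t$ with values in $H^{-1}$, is continuous with values in $H^1$. Potentials differ by constants, and $F[v]$ is the one with $F(0,0)=0$. For any potential we set
\[
E=e^{iF},\qquad u=P_+v,\qquad y=Eu,\qquad q=\epsilon\,(yy_x,\ \bar yy_x).
\]
Thus $v=u+\bar u$, $u=\bar Ey$ and $E_x=iAEv$.

\begin{lemma}\label{identity}
Every solution satisfies
\begin{equation}\label{eqy}
\Li E=E\Theta-2bAE\bar u_x,\qquad \Li y=EG-E\,\partial_xh,
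\end{equation}
where
\begin{align*}
\Theta&=\tfrac i2A\gamma v^2+ia\epsilon A^3v^3+2dA\epsilon\big(v\bar u_x+P_-(vv_x)\big),\\
G&=\gamma P_+(vv_x)+u\Theta+2dA\epsilon v^2u_x,\\
h&=P_-\big(2bA|u|^2+2id\epsilon\,vu_x\big).
\end{align*}
\end{lemma}

\begin{proof}
The two expressions for $\Hi$ give
\[
J+ibv_x-a\epsilon v_{xx}=2ib\bar u_x+\tfrac c2v^2+2id\epsilon\big(vu_x-P_-(vv_x)\big).
\]
Applying $\partial_xP_+$, we find that \eqref{hoBO} is equivalent to
\begin{equation}\label{equ}
\Li u=P_+\big(cvv_x+2id\epsilon\,\partial_x(vu_x)\big).
\end{equation}
By the chain rule,
\[
\bar E\Li E=iA(J+ibv_x-a\epsilon v_{xx})-ibA^2v^2+3a\epsilon A^2vv_x+ia\epsilon A^3v^3 .
\]
Since $3aA=2d$, this is the first identity. Next,
\[
\Li(Eu)=E\Li u+u\Li E+2ibE_xu_x-3a\epsilon\,\partial_x(E_xu_x),
\]
and the last two terms equal
\[
E\big(-2bAvu_x+2dA\epsilon v^2u_x-2id\epsilon\,\partial_x(vu_x)\big).
\]
The positive frequency part of $\partial_x(vu_x)$ cancels against \eqref{equ}. The second identity follows because $u\bar u_x+vu_x=P_+(vv_x)+\partial_xP_-|u|^2$.

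To justify these rules for $v\in L^\infty_TH^1$, apply them to mollifications of $F$ and $u$ in $x$. These converge in $L^2_TH^2_{loc}$ and $L^2_TH^1$, and stay bounded in the corresponding $L^\infty_T$ spaces. Their time derivatives converge in $L^2_TH^{-1}$ and $L^2_TH^{-2}$. Every product above therefore converges in the sense of distributions.
\end{proof}

In the rest of this section the time is fixed, and all solutions have $H^1$ norm at most $R$. Given two solutions $v_1,v_2$ with potentials $F_1,F_2$, we write $\delta f=f_1-f_2$ for any quantity $f$ built from them, and
\[
m=\|\delta F\|_{L^\infty}+\|\delta v\|_{H^\sigma}.
\]

\begin{lemma}\label{gauge}
For $r\ge0$,
\begin{equation}\label{g1}
\|E_x\|_{H^r}+\|y\|_{H^{r,r+1}}\lesssim_R\|v\|_{H^r}\lesssim_R\|y\|_{H^r}.
\end{equation}
Moreover,
\begin{equation}\label{g2}
\|\delta E\|_{L^\infty}+\|\delta E_x\|_{H^\sigma}+\|\delta y\|_{H^{\sigma,\sigma+1}}\lesssim_Rm\lesssim_R\|\delta F\|_{L^\infty}+\|\delta y\|_{H^\sigma}.
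\end{equation}
\end{lemma}

\begin{proof}
The $H^r$ norms of $Ev$, $v$, $u$ and $y$ are comparable. For $r\le1$ this follows from \eqref{p1}. For $r>1$ it follows from \eqref{p2} by induction on $\lceil r\rceil$, since the four functions are $O(R)$ in $L^\infty$ and $E_x=iAEv$. The extra derivative of $P_-y$ comes from \eqref{p3}, because $\partial_xP_-y=B(E,v)$.

Let $m_0=\|\delta F\|_{L^\infty}+\|\delta v\|_{L^2}$. We have $|\delta E|\le|\delta F|$ and
\[
\delta(Ev)=E_1\delta v+v_2\,\delta E,\qquad \delta y=E_1\delta u+u_2\,\delta E,\qquad \delta u=\bar E_1\delta y+y_2\,\delta\bar E .
\]
Taking $L^2$ norms gives $\|\delta E_x\|_{L^2}\lesssim_Rm_0\lesssim_R\|\delta F\|_{L^\infty}+\|\delta y\|_{L^2}$. By \eqref{p1}, multiplication by $\delta E$ then has norm $\lesssim_Rm_0$ on $H^\sigma$, and the same three identities give all the $H^\sigma$ bounds in \eqref{g2}. Finally, apply \eqref{p3} to $\partial_xP_-\delta y=B(E_1,\delta v)+B(\delta E,v_2)$.
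\end{proof}

We now estimate all the nonlinear terms at once. Let $\T$ stand for any finite composition of the following operators:
\begin{itemize}
\item $P_+$, $P_-$ and complex conjugation;
\item multiplication by $E$, $\bar E$, $u$ or $\bar u$;
\item $g\mapsto P_+(E\,\partial_xP_-g)$.
\end{itemize}
An expression is \emph{admissible} if it is a finite linear combination of terms $\T g$, where $g$ is $v$ or a component of $q$, with coefficients bounded independently of $\epsilon$.

\begin{proposition}\label{nonlinear}
Every admissible $Z$ satisfies
\begin{align}
\|Z\|_{H^r}&\lesssim_R1+\|q\|_{H^r},&&0\le r\le1,\label{n1}\\
\|Z\|_{H^r}&\lesssim_R\|q\|_{H^r}+(1+\|q\|_{H^\sigma})\|v\|_{H^r},&&r\ge1,\label{n2}\\
\|\delta Z\|_{H^\sigma}&\lesssim_R\|\delta q\|_{H^\sigma}+(1+\|q_2\|_{H^\sigma})\,m.\label{n3}
\end{align}
The right-hand sides of \eqref{n1} and \eqref{n2} also bound $\|\Li y\|_{H^{r,r-1}}$, and that of \eqref{n3} bounds $\|\Li\delta y\|_{H^{\sigma,\sigma-1}}$. The expression $P_+\Li E$ is admissible.
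\end{proposition}

\begin{proof}
By Lemmas \ref{products} and \ref{gauge}, each operator in the list satisfies
\begin{align*}
\|\T g\|_{H^r}&\lesssim_R\|g\|_{H^r},&&0\le r\le1,\\
\|\T g\|_{H^r}&\lesssim_R\|g\|_{H^r}+\|v\|_{H^r}\|g\|_{H^\sigma},&&r\ge1,\\
\|(\delta\T)g\|_{H^\sigma}&\lesssim_Rm\|g\|_{H^\sigma}.
\end{align*}
The first line uses \eqref{p1} and \eqref{p4}, and the other two use \eqref{p2} and \eqref{p3}. Together these three properties are preserved by composition, which proves \eqref{n1}--\eqref{n3}.

Since $u_x=\bar Ey_x-iAuv$, we have
\[
uu_x=\bar E^2yy_x-iAu^2v,\qquad \bar uu_x=\bar yy_x-iA|u|^2v .
\]
Hence $\epsilon fg_x$ is admissible for all $f,g\in\{u,\bar u,v\}$. As $\gamma=\gamma\epsilon$, it follows that $\Theta$, $G$ and $h$ are admissible. Because $\bar u=P_-v$ and $h=P_-h$, \eqref{eqy} shows that $P_+\Li E$ and $P_+\Li y$ are admissible too. For $P_-\Li y$ we write $\Li y=(EG+iAEvh)-\partial_x(Eh)$. This is an admissible expression plus the derivative of another one.
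\end{proof}

\section{Bilinear and a priori estimates}

The next lemma is the only multilinear space-time estimate in the paper.

\begin{lemma}\label{bilinear}
Let $T\le1$, $0<r\le\alpha$ and $r<\alpha+\beta-\frac34$. Then
\begin{equation}\label{bil}
\epsilon\|fg_x\|_{L^2_TH^r}\lesssim\|f\|_{Y^\alpha}\|g\|_{Y^\beta}+\|f\|_{Y^\beta}\|g\|_{Y^\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
On the block $N$, the operator $\partial_x$ is a convolution with a kernel of $L^1$ norm $O(N)$, so it costs a factor $N$ in $Y_N$. For $M\le N$ we claim that
\[
\epsilon\|f_N\partial_xg_M\|_{L^2_{x,T}}+\epsilon\|g_M\partial_xf_N\|_{L^2_{x,T}}\lesssim M^{3/4}\|f_N\|_{Y_N}\|g_M\|_{Y_M}.
\]
If $\epsilon N\ge\Lambda$, put the block $N$ in $L^\infty_xL^2_T$ and the block $M$ in $L^2_xL^\infty_T$. If $\epsilon N<\Lambda$, put them in $L^2_{x,T}$ and $L^\infty_{x,T}$ and use Bernstein's inequality.

Write $\epsilon fg_x=\sum_NZ^N$, where $Z^N$ collects the products whose larger index is $N$. The hypotheses give $N^r\sum_{M\le N}M^{3/4-\beta}\lesssim N^\alpha$, so
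\[
N^r\|Z^N\|_{L^2_{x,T}}\lesssim N^\alpha\|f_N\|_{Y_N}\|g\|_{Y^\beta}+N^\alpha\|g_N\|_{Y_N}\|f\|_{Y^\beta}.
\]
Since $Z^N$ has frequencies $|\xi|\le4N$ and $r>0$, Young's inequality for sequences gives $\|\sum Z^N\|_{L^2_TH^r}^2\lesssim\sum N^{2r}\|Z^N\|_{L^2_{x,T}}^2$.
\end{proof}

In the three propositions below, all solutions satisfy $\|v\|_{L^\infty_TH^1}\le R$. The first one shows that this bound alone controls $y$ in $Y^\sigma$.

\begin{proposition}\label{rough}
If $T\le1$, every solution satisfies $\|y\|_{Y^\sigma}+\|q\|_{L^2_TH^\sigma}\lesssim_R1$.
\end{proposition}

\begin{proof}
By \eqref{g1}, $y$ is bounded in $H^{1,2}$, and so $\|q\|_{L^2_TL^2_x}\lesssim_R1$. Suppose that $\|q\|_{L^2_TH^r}\lesssim_R1$ for some $r\in[0,\frac35]$. Then \eqref{n1} and \eqref{lin} with $s=1$ give $\|y\|_{Y^{(1+r)/2}}\lesssim_R1$. Now \eqref{bil} with $\alpha=\beta=\frac{1+r}2$ gives $\|q\|_{L^2_TH^{r+1/5}}\lesssim_R1$. Apply this with $r=0,\frac15,\frac25,\frac35$ in turn.
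\end{proof}

\begin{proposition}\label{high}
Let $s\ge1$. There is $T_0=T_0(R,s)\in(0,1]$ such that smooth solutions on $[0,T]$, $T\le T_0$, satisfy
\[
\|y\|_{Y^s}\lesssim\|y(0)\|_{H^s},\qquad\|v\|_{L^\infty_TH^s}+\|q\|_{L^2_TH^s}\lesssim_R\|v(0)\|_{H^s}.
\]
The first constant does not depend on $R$.
\end{proposition}

\begin{proof}
Since $v$ is smooth, \eqref{lin} shows that $\|y\|_{Y^s}$ is finite. By \eqref{g1}, \eqref{bil} with $(r,\alpha,\beta)=(s,s,\sigma)$, and Proposition \ref{rough},
\[
\|v\|_{L^\infty_TH^s}+\|y\|_{L^\infty_TH^{s,s+1}}+\|q\|_{L^2_TH^s}\lesssim_R\|y\|_{Y^s}.
\]
Hence $\|\Li y\|_{L^2_TH^{s,s-1}}\lesssim_R\|y\|_{Y^s}$ by \eqref{n2}. Then \eqref{lin} with $r=s$ gives
\[
\|y\|_{Y^s}^2\le C\|y(0)\|_{H^s}^2+C_RT^{1/2}\|y\|_{Y^s}^2,
\]
and the last term is absorbed for small $T$.
\end{proof}

\begin{proposition}\label{difference}
Any two solutions on $[0,T]$, with any potentials, satisfy $\sup_{[0,T]}m\lesssim_{R,T}m(0)$. In particular, a solution is determined by its initial value.
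\end{proposition}

\begin{proof}
We may assume that $m(0)<\infty$ and, by iteration, that $T$ is small in terms of $R$. Let $\nu=\|\delta v\|_{L^\infty_TL^2_x}$ and
\[
\Phi=\delta F(t)-\delta F(0)=A\int_0^t\delta J\,dt' .
\]
The inclusions $H^1\cdot H^{-1}\subset H^{-1}$ and $L^2\cdot L^2\subset H^{-1}$ give $\|\delta J\|_{H^{-2}}\lesssim_R\nu$. Thus $\|\Phi\|_{H^{-2}}\lesssim_RT\nu$, while $\|\Phi_x\|_{L^2}\le2A\nu$. It follows that
\begin{equation}\label{phase}
\|\Phi\|_{L^\infty}\lesssim\|\Phi\|_{H^{-2}}^{1/6}\|\Phi\|_{H^1}^{5/6}\lesssim_RT^{1/6}\nu .
\end{equation}
By \eqref{phase} and Proposition \ref{rough}, the quantity $D=\|\delta F\|_{L^\infty_{x,T}}+\|\delta y\|_{Y^\sigma}$ is finite. From \eqref{g2}, \eqref{bil} with $r=\alpha=\beta=\sigma$, and Proposition \ref{rough}, we get
\[
\sup_{[0,T]}m+\|\delta y\|_{L^\infty_TH^{\sigma,\sigma+1}}+\|\delta q\|_{L^2_TH^\sigma}\lesssim_RD .
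\]
Hence $\|\Li\delta y\|_{L^2_TH^{\sigma,\sigma-1}}\lesssim_RD$ by \eqref{n3}, and \eqref{lin} gives $\|\delta y\|_{Y^\sigma}\lesssim_Rm(0)+T^{1/4}D$. Together with \eqref{phase}, this yields $D\lesssim_Rm(0)+T^{1/6}D$. So $D\lesssim_Rm(0)$ for small $T$.
\end{proof}

\section{Proof of Theorem \ref{theo1}}\label{proof1}

We take $\epsilon=1$. The symmetry $(x,t)\mapsto(-x,-t)$ lets us consider only $t\ge0$. Part (i) is contained in Proposition \ref{difference}. The starting point for existence is the following fact, known from \cite{LPP} and reproved in the appendix.

\begin{proposition}\label{smooth}
For every $\rho>0$ there is $T>0$ such that each real $v_0\in H^\infty$ with $\|v_0\|_{H^4}\le\rho$ is the initial value of a smooth solution on $[0,T]$.
\end{proposition}

\subsection{Existence}\label{existence}
By the Gagliardo--Nirenberg inequality, the last three terms of $H(v)$ are at most $C(\|v\|_{L^2})(1+\|v_x\|_{L^2}^{3/2})$ in absolute value. The conservation laws therefore bound a smooth solution in $H^1$ by a number $R$ that depends only on an upper bound for $\|v_0\|_{H^1}$. Iterating Proposition \ref{high}, we obtain
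\begin{equation}\label{global}
\|v\|_{L^\infty_TH^r}+\|q\|_{L^2_TH^r}\lesssim_{R,T}\|v(0)\|_{H^r},\qquad r\ge1 .
\end{equation}
The case $r=4$ and Proposition \ref{smooth} show that smooth solutions are global.

Now let $v_0\in H^s$. Let $v^N$ be the smooth solution with initial value $P_{\le N}v_0$, and choose its potential so that
\[
F^N(0)=A\int_0^xv_0-A\partial_x^{-1}P_{>N}v_0 .
\]
Note that $\|\partial_x^{-1}P_{>N}v_0\|_{L^\infty}\lesssim\|P_{>N}v_0\|_{L^2}$. By Proposition \ref{difference}, for every $T$ the sequence $F^N$ converges uniformly on $\R\times[0,T]$, and $v^N$ converges in $C([0,T];H^\sigma)$ to a limit $v$ with
\begin{equation}\label{approx}
\|v-v^N\|_{L^\infty_TH^\sigma}\lesssim_{R,T}\|P_{>N}v_0\|_{H^\sigma}.
\end{equation}
For all $t$ we have $\|v(t)\|_{H^1}\le R$ and $\|v(t)\|_{L^2}=\|v_0\|_{L^2}$. Each product in $J(v^N)$ is bounded in $L^2$, with one factor converging in $L^2_{loc}$ and the other weakly in $L^2$. Hence $v$ is a solution, and $\lim F^N=F[v]$.

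Writing $P_Nv=P_N(v-v^N)+P_Nv^N$ and using \eqref{approx} and \eqref{global} with $r=s+1$, we get
\begin{align*}
N^s\|P_Nv\|_{L^\infty_TL^2_x}&\lesssim_{R,T}N^{s-\sigma}\|P_{>N}v_0\|_{H^\sigma}+N^{-1}\|P_{\le N}v_0\|_{H^{s+1}}\\
&\lesssim\sum_M\min\Big(\frac MN,\frac NM\Big)^{1/5}M^s\|P_Mv_0\|_{L^2}.
\end{align*}
The last expression is a continuous function of $v_0\in H^s$ with values in $\ell^2_N$. Therefore
\begin{equation}\label{tails}
\lim_{N\to\infty}\|P_{>N}v\|_{L^\infty_TH^s}=0,\quad\text{uniformly for $v_0$ in a compact subset of $H^s$.}
\end{equation}
In particular $v\in C([0,T];H^s)$.

\subsection{Continuity of the flow map}\label{continuity}
Let $v_n$ be solutions with $v_n(0)\to v(0)$ in $H^s$. They are bounded in $L^\infty_TH^1$, and their time derivatives are bounded in $L^\infty_TH^{-2}$. By the Arzel\`a--Ascoli theorem they are precompact in $C([0,T];L^2_{loc})$. As above, every limit point is a solution, so it equals $v$ by uniqueness. Since $v([0,T])$ is compact in $L^2$, it follows that $\int v_nv\,dx\to\|v\|_{L^2}^2$ uniformly on $[0,T]$. Conservation of the $L^2$ norm then gives
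\[
\|v_n(t)-v(t)\|_{L^2}^2=\|v_n(0)\|_{L^2}^2+\|v(0)\|_{L^2}^2-2\int v_nv\,dx\longrightarrow0
\]
uniformly on $[0,T]$. With \eqref{tails}, this proves (ii).

\subsection{The auxiliary spaces}
The functions $y^N$ associated with $v^N$ are bounded in $L^\infty_TH^1$ and converge to $y$ in $L^\infty_TL^2_x$. So $q^N\to q$ in the sense of distributions, and \eqref{global} gives $q\in L^2_TH^s$. By \eqref{g1} and Proposition \ref{nonlinear},
\begin{equation}\label{final}
y\in L^\infty_TH^{s,s+1},\qquad\Li y\in L^2_TH^{s,s-1},\qquad P_+\Li E\in L^2_TH^s .
\end{equation}

For the Lebesgue norms in (iii) we may assume $T\le1$. Then $y\in Y^s$ by \eqref{lin}. Since $s>\frac34$, the sum $\sum_N\|y_N\|_{L^2_xL^\infty_T}$ is finite, and $|v|\le2|y|$ gives $v\in L^2_xL^\infty_T$. For $N\ge\Lambda$,
\[
\|y_N\|_{L^4_{x,T}}^2\le\|y_N\|_{L^\infty_xL^2_T}\|y_N\|_{L^2_xL^\infty_T}\le N^{-1/4}\|y_N\|_{Y_N}^2 .
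\]
Summing, with Bernstein's inequality for $N<\Lambda$, we get $y\in L^4_TW^{s,4}$. All $x$-derivatives of $P_1\bar E$ are bounded, and $P_{>1}\bar E$ is bounded in $H^{s+1}$, hence in the algebra $W^{s,4}$. Thus $v=2\operatorname{Re}(\bar Ey)\in L^4_TW^{s,4}$.

For the Bourgain norms, let $\Li_0=\partial_t-b\Hi\partial_x^2-a\partial_x^3$. If $f\in L^2_TH^r$ and $\Li_0f\in L^2_TH^{r'}$ with $r'\le r$, then $f$ has an extension in $X^{r,0}\cap X^{r',1}$. Indeed, extend $V(-t)f$ to an even $2T$-periodic function of $t$ and multiply by a cutoff. By \eqref{hoBO} this applies to $v$ with $(r,r')=(s,s-2)$, and H\"older's inequality gives $v\in X_T^{s-2\theta,\theta}$.

Finally, write $w=w_0+w_1$, where
\[
w_0=iAP_{+hi}y,\qquad w_1=iAP_{+hi}(EP_-v).
\]
By \eqref{final}, $w_0$ and $\Li w_0$ lie in $L^2_TH^s$, and $\Li w_1=\partial_xP_{+hi}\Li E-\Li w_0$ lies in $L^2_TH^{s-1}$. By \eqref{p3}, $w_1\in L^\infty_TH^{s+1}$. Since $\Li=\Li_0$ on positive frequencies, $w_j$ has an extension $f\in X^{s+j,0}\cap X^{s-j,1}$ for $j=0,1$. Splitting the sum at $K\sim\|f_N\|_{X^{0,1}}/\|f_N\|_{X^{0,0}}$, we have
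\[
\Big(\sum_KK^{1/2}\|Q_Kf_N\|_{L^2_{x,t}}\Big)^2\lesssim\|f_N\|_{X^{0,0}}\|f_N\|_{X^{0,1}} .
\]
By Cauchy--Schwarz, $\|f\|^2_{X^{s,\frac12,1}}\lesssim\|f\|_{X^{s+j,0}}\|f\|_{X^{s-j,1}}$. Hence $w\in X_T^{s,\frac12,1}$, and Theorem \ref{theo1} is proved. \qed

\section{Convergence towards the Benjamin-Ono equation}

Let $\gamma=0$ and $0<\epsilon\le1$. By \eqref{standing}, the estimates of Sections 2--4 are uniform in $\epsilon$. The energy bound of Section \ref{existence} is not, so we first replace it.

From $y_x=E(u_x+iAvu)$ and $|v|\le2|u|=2|y|$ we get
\[
\|y\|_{H^1}\lesssim\|v\|_{H^1}+\|v\|_{H^1}^2,\qquad\|v\|_{H^1}\lesssim\|y\|_{H^1}+\|y\|_{H^1}^2 .
\]
Fix $\rho>0$ and let $v$ be a smooth solution with $\|v(0)\|_{H^1}\le\rho$. It is global by Theorem \ref{theo1}. The first estimate of Proposition \ref{high} provides $R_0=R_0(\rho)\ge\rho$ such that, for every $R$,
\[
\|v\|_{L^\infty_TH^1}\le R\ \text{ and }\ T\le T_0(R,1)\quad\Longrightarrow\quad\|v\|_{L^\infty_TH^1}\le R_0 .
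\]
Take $R=2R_0$ and $T_\rho=T_0(2R_0,1)$. By continuity in time, $\|v(t)\|_{H^1}\le R_0$ on $[0,T_\rho]$. Consequently, for data of $H^1$ norm at most $\rho$, the $H^1$ bound and \eqref{global}--\eqref{tails} hold on $[0,T_\rho]$ uniformly in $\epsilon$.

Let $\epsilon_n\to0$ and $\varphi_n\to\varphi$ in $H^1$, with $\|\varphi\|_{H^1}<\rho$. We repeat the argument of Section \ref{continuity} with $v_n=S_{\epsilon_n}\varphi_n$. Every limit point lies in $L^\infty(0,T_\rho;H^1)$ and solves \eqref{hoBO} with $\epsilon=0$. Proposition \ref{difference} covers $\epsilon=0$, so the limit point is $S_0\varphi$, whose $L^2$ norm is constant. We conclude that
\[
S_{\epsilon_n}\varphi_n\to S_0\varphi\quad\text{in }C([0,T_\rho];H^1).
\]
Given $v_0$ and $T$, recall that $S_0v_0\in C(\R;H^1)$ by \cite{Ta}, and choose $\rho>\|S_0v_0\|_{L^\infty_TH^1}$. Applying the last convergence on finitely many consecutive intervals of length $T_\rho$ proves Theorem \ref{theo2}. \qed

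\appendix
\section{Smooth solutions}

We prove Proposition \ref{smooth} by a Galerkin scheme. The modified energy is of the type introduced by Kwon \cite{Kw} and used for third-order Benjamin-Ono equations in \cite{Tan,Sa}.

Let $\Pi$ be the projection onto frequencies in $[0,n]$. The truncation of \eqref{equ},
\[
\Li u=\Pi\big(cvv_x+2id\,\partial_x(vu_x)\big),\qquad v=u+\bar u,\qquad u(0)=\Pi v_0,
\]
is an ordinary differential equation in $\Pi L^2$. It conserves $\|u\|_{L^2}$, so its solution is global. Fix an integer $k\ge4$ and put $f=\partial_x^{k-1}u$, $g=\partial_x^ku$ and $p=\Pi(vg)$. We write $\simeq$ for equality up to a function of $L^2$ norm at most $C\|u\|_{H^k}$, or up to a number of modulus at most $C\|u\|_{H^k}^2$. Here $C$ depends on $k$ and on a bound for $\|u\|_{H^4}$, but not on $n$.

Differentiate the equation and expand by the Leibniz rule. Products in which neither factor has more than $k$ derivatives are $\simeq0$, by the Gagliardo--Nirenberg inequality. So are $\Pi(v\bar g_x)$ and $\Pi(u_x\bar g_x)$, by \eqref{p4}. This leaves
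\[
\Li f\simeq2id\,p_x,\qquad\Li g\simeq\Pi\big(2id\,\partial_x(vg_x)+\beta g_x\big),\qquad\beta=cv+2id(kv_x+u_x).
\]
Let $I=\operatorname{Im}\int v_x\bar gg_x$. Since $\operatorname{Im}\beta=(2k+1)d\,v_x$, integration by parts gives
\[
\frac{\mathrm d}{\mathrm dt}\|g\|_{L^2}^2\simeq2\operatorname{Re}\int\beta\bar gg_x\simeq-2(2k+1)d\,I .
\]
To cancel this term, we use the identity
\[
\partial_t(\bar fg)=g\overline{\Li f}+\bar f\Li g+a\partial_x^3(\bar fg)-3a\partial_x(\bar gg_x)+ib\,\partial_x(|g|^2-\bar fg_x)
\]
and integrate it against $v$. After integration by parts, the third and fifth terms are $\simeq0$, while
\[
\int vg\overline{\Li f}\simeq-2id\int p\bar p_x,\qquad\int v\bar f\Li g\simeq-2id\int\bar pp_x .
\]
These two expressions add up to zero. As $\|v_t\|_{L^\infty}\le C$, we obtain $\frac{\mathrm d}{\mathrm dt}\operatorname{Im}\int v\bar fg\simeq3aI$. Because $3aA=2d$, the energy
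\[
\mathcal E_k=\|g\|_{L^2}^2+(2k+1)A\operatorname{Im}\int v\bar fg+C_k\|u\|_{L^2}^2
\]
satisfies $\mathcal E_k'\simeq0$. Moreover,
\[
\Big|\int v\bar fg\Big|\le\|v\|_{L^2}\|f\|_{L^\infty}\|g\|_{L^2}\lesssim\|v_0\|_{L^2}\|u\|_{L^2}^{\frac1{2k}}\|g\|_{L^2}^{2-\frac1{2k}},
\]
so $\mathcal E_k\sim_\rho\|u\|_{H^k}^2$ if $C_k$ is large in terms of $k$ and $\rho$. Thus $\mathcal E_k'\lesssim_\rho C\mathcal E_k$.

The case $k=4$ bounds $\|u\|_{H^4}$ on an interval $[0,T(\rho)]$, uniformly in $n$. Gronwall's lemma then bounds every $H^k$ norm of $u$, and hence of $u_t$, on that interval. By the Arzel\`a--Ascoli theorem, a subsequence converges locally, as $n\to\infty$, to a solution of \eqref{equ} that is Lipschitz in time with values in every $H^k$. Then $u+\bar u$ is the required solution. \qed

\end{document}
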